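\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage[all]{xy}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmAp}{Theorem A$'$}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\newtheorem*{ThmD}{Theorem D}
\newtheorem*{ThmE}{Theorem E}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\del{\partial}
\newcommand\an[1]{\langle #1 \rangle}
\newcommand\TP{\mathcal{TP}}
\newcommand\HB{\mathcal{H}}
\newcommand\W{\mathcal{W}}
\DeclareMathOperator{\Tors}{Tors}

\title[Treelike forms and positive Ricci curvature]{Treelike forms and positive Ricci curvature on highly connected manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
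Crowley and Wraith proved that for $k \ge 2$, a closed $(2k{-}2)$-connected, $(2k{-}1)$-parallelisable $(4k{-}1)$-manifold bounds a treelike plumbing, and so carries a Ricci positive metric, after adding a homotopy sphere. We give a short proof which uses no classification of manifolds or of linking forms. The main step is an explicit change of basis making any integral symmetric form treelike after adding hyperbolic planes.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a new proof of the theorem of Crowley and Wraith \cite{CW} on the Ricci curvature of highly connected manifolds. Section \ref{subsec:main} states the results and describes the method. Section \ref{subsec:background} compares it with earlier work.

Manifolds are smooth, compact and oriented, and homology has integer coefficients. We call a manifold \emph{$j$-parallelisable} when its tangent bundle is trivial over a $j$-skeleton.

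\subsection{Main results} \label{subsec:main}

Theorems A, A$'$, B, C and D below are due to Crowley and Wraith, and we keep their lettering.

\begin{ThmA}
Fix $k \ge 2$. Suppose that the closed manifold $M^{4k-1}$ is $(2k{-}2)$-connected and, when $k \equiv 1$ mod $4$, also $(2k{-}1)$-parallelisable. Then $M \sharp \Sigma$ carries a Ricci positive metric for some homotopy sphere $\Sigma$.
\end{ThmA}

Such an $M$ is $(2k{-}1)$-parallelisable for every $k$: the only obstruction lies in the group $H^{2k-1}(M;\pi_{2k-2}(SO))$, and $\pi_{2k-2}(SO)=0$ unless $k \equiv 1$ mod $4$. Its stable normal bundle therefore lifts to the $(2k{-}1)$-connected cover $BO\an{2k}$ of $BO$, and $M$ has a class $[M]$ in the corresponding bordism group $\Omega_{4k-1}^{O\an{2k-1}}$.

Let $\Theta_{4k-1}$ be the group of homotopy spheres and $bP_{4k}$ the subgroup of boundaries of parallelisable manifolds. Brumfiel \cite[Theorem 1.4]{Br} constructed a homomorphism $f \colon \Theta_{4k-1} \to bP_{4k}$ which is the identity on $bP_{4k}$.

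\begin{ThmAp}
In Theorem A one can arrange that $f(\Sigma)=0$. When $[M]$ vanishes in $\Omega_{4k-1}^{O\an{2k-1}}$, the manifold $M$ itself carries a Ricci positive metric.
\end{ThmAp}

\begin{ThmB}
There is a Ricci positive metric on every closed $2$-connected $7$-manifold and on every closed $4$-connected $11$-manifold.
\end{ThmB}

As in \cite{CW}, the metrics are supplied by the following theorem of Wraith.

\begin{Theorem}[{\cite[Theorem 2.2]{Wr}}] \label{thm:Wraith}
Let $n \ge 3$. If $P$ is a plumbing of linear $D^n$-bundles over $S^n$ along a tree, then $\del P$ carries a Ricci positive metric.
\end{Theorem}

The task is thus to prove a topological statement.

\begin{ThmC}
Let $k \ge 2$. A manifold bounds a simply connected plumbing of $D^{2k}$-bundles over $S^{2k}$ if and only if it bounds a handlebody consisting of $D^{4k}$ and $2k$-handles. For $M$ as in Theorem A, these conditions hold for $M \sharp \Sigma$, where $\Sigma$ is some homotopy sphere with $f(\Sigma)=0$.
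\end{ThmC}

The same method gives the companion result in dimension $4k+1$.

\begin{ThmD}
Fix $k \ge 1$. Suppose that the closed manifold $M^{4k+1}$ is $(2k{-}1)$-connected and $2k$-parallelisable, and that $H^*(M)$ is torsion-free. Then $M \sharp \Sigma$ carries a Ricci positive metric for some homotopy sphere $\Sigma$.
\end{ThmD}

Our strategy for Theorem C is as follows. By classical surgery, some $M \sharp \Sigma$ bounds a $(2k{-}1)$-connected manifold $W$. Taking a connected sum with $S^{2k} \times S^{2k}$ leaves $\del W$ unchanged and adds to the intersection form a hyperbolic plane
\[ H = \left(\Z^2, \begin{pmatrix} 0&1\\1&0 \end{pmatrix}\right). \]
By the Whitney trick, $W$ is a plumbing along a tree as soon as its intersection form is \emph{treelike}, that is, has a basis whose members intersect in the pattern of a tree (Definition \ref{def:treelike}). So everything rests on the next theorem, whose direct proof is the new part of this paper.

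\begin{ThmE}
Let $L$ be a free abelian group of finite rank $r \ge 1$ with any integral symmetric bilinear form. Then the orthogonal sum $L \oplus H^{2r-2}$ is treelike.
\end{ThmE}

The form may be odd or degenerate. To prove Theorem E we make its matrix tridiagonal, and then replace each of the $r-1$ entries above the diagonal by a path with four vertices.

Section \ref{sec:plumbing} explains how to recognise a treelike plumbing, and Section \ref{sec:forms} proves Theorem E. Theorems A, A$'$, B and C are deduced in Section \ref{sec:4k-1}, and Theorem D in Section \ref{sec:4k+1}.

\subsection{Background} \label{subsec:background}

Wraith used Theorem \ref{thm:Wraith} to construct Ricci positive metrics on the homotopy spheres which bound parallelisable manifolds. Burdick \cite{Bu} and Reiser \cite{Re} have since strengthened that theorem. Their results concern the metrics on boundaries of plumbings, whereas our concern is which manifolds occur as such boundaries.

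The proof of Theorem C in \cite{CW} works with invariants of $M$. It reduces to rational homology spheres, and classifies these up to homotopy spheres by their extended quadratic linking forms, using results of Wall, Wilkens and Crowley. It then takes Wall's list of indecomposable quadratic linking forms, realises the cyclic, hyperbolic and pseudo-hyperbolic families by three separate constructions, and reassembles $M$ with a connected sum theorem. From this realisation, together with theorems of Nikulin and Milgram, Crowley and Wraith also deduce that even forms become treelike after adding an unspecified number of hyperbolic planes \cite[Theorem 8.1, Remark 8.2]{CW}.

We prove the algebraic statement first, for all forms and with an explicit bound. As the boundary never changes in passing from $W$ to a plumbing, it does not have to be identified afterwards, and none of the steps just listed is needed.

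Several ingredients are not new. Tridiagonalisation over $\Z$ is classical; compare Newman \cite{New}, whose work is mentioned in \cite[\S 8]{CW}. Our change of basis generalises the one used in \cite[Lemma 3.9]{CW} to join mutually orthogonal trees, which is related to Neumann's splitting move \cite{Neu}. The idea of producing a prescribed linking number from the inverse of a unimodular plumbing matrix comes from the theory of graph links \cite{EN}. Lemma \ref{lem:recognition} is standard; compare \cite[Lemma 4.5]{CW}, where it is derived from Wall's classification of handlebodies. Proposition \ref{prop:surgery} and its proof belong to Kervaire and Milnor \cite[\S\S 5--6]{KM} and Wall \cite{Wa}, and its use here, including the adjustment of $f(\Sigma)$, follows \cite[\S 5.1]{CW}. We prove Lemma \ref{lem:recognition} and Proposition \ref{prop:surgery} in full, so that it is clear that no classification theorem enters.

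\section{Plumbing} \label{sec:plumbing}

In this section we fix notation and show that a treelike plumbing can be recognised from its intersection form. Throughout, $n \ge 3$.

\subsection{Plumbings and handlebodies}

Assign a linear $D^n$-bundle over $S^n$ to each vertex of a finite connected graph. For each edge, trivialise the bundles at its two ends over small discs, all chosen disjoint, and identify the two copies of $D^n \times D^n$ by exchanging the factors. After rounding corners we obtain a \emph{plumbing}. It deformation retracts onto the union of the zero sections, so it is simply connected exactly when the graph is a tree. In that case the signs of the intersections play no role, since they can be changed at will by reorienting the zero sections.

We consider three classes of $2n$-manifolds:
\begin{itemize}
\item $\TP^{2n}$, the plumbings along trees;
\item $\HB^{2n}$, the handlebodies obtained by attaching $n$-handles to $D^{2n}$;
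\item $\W^{2n}$, the $(n{-}1)$-connected manifolds with non-empty $(n{-}2)$-connected boundary.
\end{itemize}
A prefix $\del$ denotes the corresponding class of boundaries. We have
\begin{equation} \label{eq:inclusions}
\TP^{2n} \subset \HB^{2n} \subset \W^{2n}.
\end{equation}
Indeed, a single disc bundle is $D^{2n}$ with one $n$-handle, and plumbing on a new leaf attaches another. A handlebody is homotopy equivalent to a wedge of $n$-spheres, and is built from its boundary using handles of index at least $n$.

If $W \in \W^{2n}$, then $H^j(W) \cong H_{2n-j}(W,\del W)=0$ for $j>n$. Hence the reduced homology of $W$ is free and concentrated in degree $n$.

\subsection{Recognising treelike plumbings}

By a \emph{form} we mean a finitely generated free abelian group with a symmetric or skew-symmetric integral bilinear pairing $x \cdot y$.

\begin{Definition} \label{def:treelike}
The graph of a basis of a form has the basis elements as vertices, with an edge between distinct $x$ and $y$ whenever $x \cdot y \ne 0$. A \emph{tree basis} is a basis whose graph is a tree, with $x \cdot y = \pm 1$ along every edge. A form is \emph{treelike} if it has a tree basis.
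\end{Definition}

\begin{Lemma} \label{lem:recognition}
If $W \in \W^{2n}$ and the intersection form on $H_n(W)$ is treelike, then $W$ is diffeomorphic to a plumbing along a tree.
\end{Lemma}

\begin{proof}
Let $z_1,\dots,z_m$ be a tree basis of $H_n(W) \cong \pi_n(W)$. Since $W$ is simply connected and $n \ge 3$, the Whitney trick applies in two ways. First, each $z_i$ is represented by an embedded sphere $S_i$ in the interior of $W$ \cite[Lemma 6]{Mi1}, and we put these spheres in general position. Second, two points of $S_i \cap S_j$ with opposite signs can be removed by an isotopy supported near a $2$-disc \cite[Theorem 6.6]{Mi2}. This disc can be chosen to miss the other spheres, because $n+2<2n$. We may therefore assume that for $i \ne j$ the spheres $S_i$ and $S_j$ meet transversely in exactly $|z_i \cdot z_j|$ points, and that there are no triple points.

A union $P$ of small tubular neighbourhoods of the $S_i$ is now the plumbing of their normal disc bundles along the tree. The inclusion $P \to W$ is a homology isomorphism. For $C = W \setminus \operatorname{int} P$, excision gives $H_*(C,\del P)=0$, and duality gives $H_*(C,\del W)=0$. The spaces $C \simeq W \setminus \bigcup S_i$ and $\del P \simeq P \setminus \bigcup S_i$ are simply connected, as the spheres have codimension at least three. Since $\del W$ is also simply connected, $C$ is a simply connected $h$-cobordism of dimension at least six. It is a product by the $h$-cobordism theorem \cite[Theorem 9.1]{Mi2}, so $W \cong P$.
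\end{proof}

\section{Symmetric forms are stably treelike} \label{sec:forms}

This section is purely algebraic, and all forms in it are symmetric. We prove Theorem E after two lemmas.

\begin{Lemma} \label{lem:tridiagonal}
Every form has a basis $x_1,\dots,x_r$ with $x_i \cdot x_j=0$ whenever $|i-j| \ge 2$.
\end{Lemma}

\begin{proof}
Start with any basis. For $i=1,\dots,r-2$ in turn, apply the Euclidean algorithm to the integers $x_i \cdot x_{i+1},\dots,x_i \cdot x_r$. This changes the basis of the span of $x_{i+1},\dots,x_r$ so that $x_i \cdot x_j=0$ for $j \ge i+2$. The zeros obtained earlier survive, because $x_1,\dots,x_{i-1}$ are orthogonal to the whole of this span.
\end{proof}

Let $B$ be a basis of a unimodular form $U$. For $u \in B$ we write $u^* \in U$ for the dual vector, which pairs to $1$ with $u$ and to $0$ with the other elements of $B$. The coefficient of $u$ in a vector $z \in U$ is then $z \cdot u^*$.

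\begin{Lemma} \label{lem:block}
For every integer $c$, the form $H \oplus H$ has a tree basis containing elements $u$ and $v$ with $u^* \cdot v^* = c$.
\end{Lemma}

\begin{proof}
Let $p,q$ and $p',q'$ be the standard bases of the two summands, and let $t \in \Z$. The vectors
\[ w_1 = q-tp, \qquad w_2 = p, \qquad w_3 = q+tp+p', \qquad w_4 = p'+q' \]
form a basis, since we can solve successively for $p,q,p',q'$. Their matrix of products is
\[ \begin{pmatrix} -2t&1&0&0\\ 1&0&1&0\\ 0&1&2t&1\\ 0&0&1&2 \end{pmatrix}, \]
so this is a tree basis. Multiplying by this matrix, one checks that
\[ w_2^* = (1-4t)\,w_1 + 2t(1-4t)\,w_2 + 4t\,w_3 - 2t\,w_4. \]
Hence $w_2^* \cdot w_4^* = -2t$ and $w_2^* \cdot w_1^* = 1-4t$. The sign of the latter product is reversed if we replace $w_1$ by $-w_1$, which gives another tree basis. Every even integer has the form $-2t$, and every odd integer has the form $\pm(1-4t)$.
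\end{proof}

\begin{proof}[Proof of Theorem E]
Take a basis $x_1,\dots,x_r$ of $L$ as in Lemma \ref{lem:tridiagonal}. For $1 \le i \le r-1$, Lemma \ref{lem:block} gives a copy $U_i$ of $H \oplus H$ with a tree basis $B_i$ and elements $u_i,v_i \in B_i$ such that
\[ u_i^* \cdot v_i^* = -\,x_i \cdot x_{i+1}. \]
In the orthogonal sum $L \oplus U_1 \oplus \dots \oplus U_{r-1}$ put
\[ y_i = v_{i-1}^* + x_i + u_i^* \qquad (1 \le i \le r), \]
where $v_0^* = u_r^* = 0$. The $y_i$ together with $B_1,\dots,B_{r-1}$ form a basis, because $y_i - x_i$ lies in the span of the $B_j$. The $y_i$ are pairwise orthogonal, since
\[ y_i \cdot y_{i+1} = x_i \cdot x_{i+1} + u_i^* \cdot v_i^* = 0
\qquad\text{and}\qquad
y_i \cdot y_j = x_i \cdot x_j = 0 \quad (|i-j| \ge 2). \]
Moreover, $y_i$ pairs to $1$ with $v_{i-1}$ (if $i>1$) and with $u_i$ (if $i<r$), and to $0$ with all other elements of the $B_j$. So the graph of our basis is
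\[ \xymatrix@C=1.6em{
y_1 \ar@{-}[r] & *+[F]{B_1} \ar@{-}[r] & y_2 \ar@{-}[r] & *+[F]{B_2} \ar@{-}[r] & \cdots \ar@{-}[r] & *+[F]{B_{r-1}} \ar@{-}[r] & y_r ,} \]
where each box is a tree and each line is a single edge with product $1$. This is a tree.
\end{proof}

\section{Highly connected $(4k{-}1)$-manifolds} \label{sec:4k-1}

Theorem E leads directly to the main topological result.

\begin{Theorem} \label{thm:boundaries}
For $k \ge 2$ we have $\del \TP^{4k} = \del \HB^{4k} = \del \W^{4k}$.
\end{Theorem}

\begin{proof}
Let $W \in \W^{4k}$ have intersection form $L$, of rank $r$. Put $s=2r-2$ if $r \ge 1$, and $s=1$ if $r=0$. The interior connected sum of $W$ with $s$ copies of $S^{2k} \times S^{2k}$ lies in $\W^{4k}$ and has boundary $\del W$. Its intersection form $L \oplus H^s$ is treelike, by Theorem E if $r \ge 1$ and by inspection if $r=0$. Lemma \ref{lem:recognition} gives $\del W \in \del\TP^{4k}$. The other inclusions follow from \eqref{eq:inclusions}.
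\end{proof}

It remains to find a highly connected manifold with boundary $M \sharp \Sigma$. We recall the classical construction in Section \ref{subsec:surgery}, and complete the proofs in Section \ref{subsec:proofs}.

\subsection{Surgery to a homotopy sphere} \label{subsec:surgery}

We allow $n$ to be odd here, for use in Section \ref{sec:4k+1}.

\begin{Proposition}[Kervaire--Milnor, Wall] \label{prop:surgery}
Let $n \ge 3$, and let $M^{2n-1}$ be closed, $(n{-}2)$-connected and $(n{-}1)$-parallelisable. If $n$ is even, or if $H_{n-1}(M) \cong \Z^r$, then $M \sharp \Sigma = \del W$ for some homotopy sphere $\Sigma$ and some $W \in \W^{2n}$. In the second case we can take $H_n(W) \cong \Z^r$.
\end{Proposition}

\begin{proof}
Put $G = H_{n-1}(M) \cong \pi_{n-1}(M)$. Any $x \in G$ is represented by an embedded $(n{-}1)$-sphere. Its normal bundle is stably trivial of rank $n$, hence trivial, so we can perform surgery to obtain a manifold $M'$. Up to homotopy, the trace arises from either end by attaching an $n$-cell. Thus $M'$ is $(n{-}2)$-connected. It is also $(n{-}1)$-parallelisable, since its $(n{-}1)$-skeleton deforms within the trace into that of $M$. We show that repeated surgeries kill $G$.

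Let $X$ be the complement of an open tubular neighbourhood of the sphere. Put $A = H_{n-1}(X)$, and let $\ell,\mu \in A$ be the longitude given by the framing and the meridian. The pairs $(M,X)$ and $(M',X)$ give an exact sequence and an isomorphism
\[ H_n(M) \xrightarrow{\ \cdot\, x\ } \Z \xrightarrow{\ \mu\ } A \longrightarrow G \longrightarrow 0,
\qquad G' := H_{n-1}(M') \cong A/\Z\ell, \]
and $\ell$ maps to $x \in G$. If $x$ generates an infinite cyclic summand, the first map is onto by duality, so $\mu=0$ and $G' \cong G/\Z x$. Hence we can always replace $G$ by its torsion subgroup $\Tors G$. In particular, $r$ surgeries kill $G$ when $G \cong \Z^r$.

Now let $n$ be even and let $G$ be finite and non-zero. By induction it suffices to lower the order of the torsion subgroup. Take $x \ne 0$. As $H_n(M) \cong H^{n-1}(M)=0$, the class $\mu$ has infinite order, and there is a unique homomorphism $\phi \colon A \to \Q$ with $\phi(\mu)=1$. It measures rational linking with the sphere, so modulo $\Z$ it induces $\pm b(x,-)$, where $b \colon G \times G \to \Q/\Z$ is the linking pairing. This pairing is nonsingular by duality, and symmetric as $n$ is even.

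Reframing by the clutching map of $TS^n$, which has Euler number $2$, changes $\ell$ by $\pm 2\mu$. So we can arrange that $|\phi(\ell)| \le 1$. If $\phi(\ell) \ne 0$, comparing the indices of $\Z\ell$ and $\Z\mu$ in the rank one group $A$ gives $|G'| = |\phi(\ell)|\,|G|$. If $\phi(\ell)=0$, then $\ell$ is a non-zero element of $\Tors A$, which injects into $G$, and $\Tors G' = (\Tors A)/\Z\ell$. Thus $|\Tors G'|<|G|$ unless $\phi(\ell)=\pm1$.

If $2G \ne 0$, we choose $x$ with $b(x,x) \ne 0$, which excludes $\phi(\ell)=\pm1$. Such an $x$ exists, since otherwise symmetry gives $b(2y,z)=0$ for all $y,z \in G$. Suppose finally that $2G=0$ and $\phi(\ell)=\pm1$. By nonsingularity some $a \in A$ has $\phi(a)=\frac12$, and $2a \in \Z\mu$ forces $2a=\mu$. But $\mu \notin \Z\ell$, as otherwise $\ell=\pm\mu$ and $x=0$. So $|G'|=|G|$ and $2G' \ne 0$, and a second surgery lowers the order.

When $G$ has been killed we have reached a homotopy sphere, which we call $-\Sigma$. The combined trace $T$ is built from $\Sigma \times [0,1]$ with one $n$-handle for each surgery. So $T$ is $(n{-}1)$-connected and $H_n(T)$ is free on these handles. Let $W$ be the complement in $T$ of an open tubular neighbourhood of an arc joining the two ends. Then $\del W = M \sharp \Sigma$. The arc has codimension $2n-1 \ge n+2$, so $W \to T$ is an isomorphism on homotopy and homology in degrees at most $n$.
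\end{proof}

\subsection{Proofs of the main theorems} \label{subsec:proofs}

We use surgery below the middle dimension in the following form \cite[Theorem 3]{Mi1}: a connected $(2k{-}1)$-parallelisable $4k$-manifold can be made $(2k{-}1)$-connected by surgeries in its interior. Consequently, a closed $(2k{-}2)$-connected $(4k{-}1)$-manifold which bounds a $(2k{-}1)$-parallelisable manifold lies in $\del\W^{4k}$. This applies in particular to every element of $bP_{4k}$.

\begin{proof}[Proof of Theorem C]
The first assertion is contained in Theorem \ref{thm:boundaries}. For the second, Proposition \ref{prop:surgery} gives a homotopy sphere $\Sigma_0$ with $M \sharp \Sigma_0 \in \del\W^{4k}$. Put $\Sigma = \Sigma_0 \sharp (-f(\Sigma_0))$, so that $f(\Sigma)=0$. Since $bP_{4k} \subset \del\W^{4k}$ and $\W^{4k}$ is closed under boundary connected sum, $M \sharp \Sigma$ lies in $\del\W^{4k} = \del\TP^{4k}$.
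\end{proof}

\begin{proof}[Proof of Theorems A, A$'$ and B]
Theorems C and \ref{thm:Wraith} give Theorem A with $f(\Sigma)=0$. If $[M]=0$, then $M$ bounds a $BO\an{2k}$-manifold, which is $(2k{-}1)$-parallelisable. Hence $M \in \del\W^{4k} = \del\TP^{4k}$, and Theorem \ref{thm:Wraith} applies to $M$ itself. This proves Theorem A$'$.

For $k=2,3$ we have $\Theta_{4k-1}=bP_{4k}$ by \cite{KM}. The condition $f(\Sigma)=0$ then says that $\Sigma$ is the standard sphere, and Theorem B follows.
\end{proof}

\section{Highly connected $(4k{+}1)$-manifolds} \label{sec:4k+1}

In these dimensions the bounding manifold has a skew-symmetric intersection form. Under the hypotheses of Theorem D we can take this form to be zero, and one stabilisation is enough, by the change of basis in \cite[Lemma 3.9]{CW}.

\begin{proof}[Proof of Theorem D]
Put $n=2k+1$, so that $H_{n-1}(M) \cong \Z^r$ for some $r$. Proposition \ref{prop:surgery} gives $W \in \W^{2n}$ with $\del W = M \sharp \Sigma$ and $H_n(W) \cong \Z^r$. All three groups in the exact sequence
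\[ H_n(W) \longrightarrow H_n(W,\del W) \longrightarrow H_{n-1}(\del W) \longrightarrow 0 \]
are isomorphic to $\Z^r$. So the second map is an isomorphism, and the first, which is the adjoint of the intersection form, is zero.

Let $x_1,\dots,x_r$ be a basis of $H_n(W)$, and let $p,q$ be the standard basis of $H_n(S^n \times S^n)$. Then $p,\ q,\ x_1+p,\dots,x_r+p$ is a tree basis for $W \sharp (S^n \times S^n)$, whose graph is a star with centre $q$. Now apply Lemma \ref{lem:recognition} and Theorem \ref{thm:Wraith}.
\end{proof}

\end{document}
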